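\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Ct}{C\tau}
\newcommand{\HF}{H\mathbb{F}_2}
\newcommand{\HH}{\overline{H}}
\newcommand{\HHho}{\overline{H}_{\ast,\ast}}
\newcommand{\HHco}{\overline{H}^{\ast,\ast}}
\newcommand{\Aaa}{\overline{\mathcal{A}}}
\newcommand{\piss}{\pi_{\ast,\ast}}
\newcommand{\catC}{\mathcal{C}}
\newcommand{\catD}{\mathcal{D}}
\newcommand{\wBP}{\mathit{wBP}}
\newcommand{\wBPn}{\mathit{wBP}\langle n\rangle}
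\newcommand{\mm}{/\!\!/}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Exotic Motivic Fields via the Cobar Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over $\Spec \C$, the Hopf map $\eta = w_0$ is the first in a family of exotic periodicity operators $w_n$. Gheorghe attached to this family the $E_\infty$ motivic ring spectra $k(w_n)$, $K(w_n)$, $\wBPn$ and $\wBP$. In this paper we give a short new proof of his theorem. Between mod 2 Eilenberg--Mac Lane modules over $\Ct$ in Chow degree zero, all spaces of multilinear maps are discrete. A cobar construction on the dual Steenrod algebra therefore lifts to a cosimplicial $E_\infty$ ring, and the connective spectra above are totalizations of such lifts. Their homotopy rings, their cohomology and the uniqueness of their $E_\infty$ structures can be read off from this description. The proof uses neither obstruction theory nor the equivalence between $\Ct$-modules and derived $BP_\ast BP$-comodules.
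\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Classical chromatic homotopy theory at the prime 2 is organized around the operators $v_0 = 2, v_1, v_2, \ldots$, each of which is detected by a field spectrum $K(n)$. Over $\Spec \C$ there is a second family. It begins with the non-nilpotent Hopf map $w_0 = \eta$, and Andrews \cite{Andrews} found its next member in the form of a $w_1^4$-self-map on the cofiber of $\eta$. We refer to \cite{MorrisSurvey} for a survey of the subject, and to \cite{Morris} for recent work on $w_1$-self-maps.

The cohomology theories belonging to this family are due to Gheorghe \cite{Ghe}. They are cellular modules over the cofiber $\Ct$ of $\tau$. In that category, mod 2 cohomology is represented by $\HH = \HF \wedge \Ct$, and its Steenrod algebra $\Aaa$ contains exterior elements $P_1, P_2, \ldots$ dual to the generators $\xi_1, \xi_2, \ldots$. Gheorghe's theorem says that there are $\Ct$-modules $k(w_n)$, $\wBPn$ and $\wBP$, each with an essentially unique $E_\infty$ ring structure, whose cohomology modules and homotopy rings are
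\begin{equation} \label{eq:table}
\begin{aligned}
\HHco k(w_n) &\cong \Aaa \mm E(P_{n+1}), & \piss k(w_n) &\cong \F_2[w_n], \\
\HHco \wBPn &\cong \Aaa \mm E(P_1, \ldots, P_{n+1}), \quad & \piss \wBPn &\cong \F_2[w_0, \ldots, w_n], \\
\HHco \wBP &\cong \Aaa \mm E(P_1, P_2, \ldots), & \piss \wBP &\cong \F_2[w_0, w_1, \ldots].
\end{aligned}
\end{equation}
Moreover, inverting $w_n$ in $k(w_n)$ gives an $E_\infty$ motivic field $K(w_n)$. Our goal is a simple proof of all of these statements, which appear below as Theorem \ref{thm:main} and Corollary \ref{cor:Kwn}.

The proof in \cite{Ghe} builds $k(w_n)$ one $k$-invariant at a time. It then builds $\wBP$ out of copies of $k(w_0)$, by combining Toda's realization method \cite{Toda} with identities in the Steenrod algebra adapted from Brown--Peterson \cite{BP}. In each case a product is constructed afterwards and is made $E_\infty$ by Robinson's obstruction theory \cite{Robinson}, and the homotopy ring is found with an Adams spectral sequence.

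A second approach comes from the theorem of Gheorghe--Wang--Xu \cite{GWX}, which identifies cellular $\Ct$-modules with a derived category of $BP_\ast BP$-comodules; see also \cite{Krause}, \cite{Pst}, \cite{BKWX}. With this theorem one can define a $\Ct$-module by writing down a comodule. Quigley \cite{Quigley} constructs his spectrum $\mathit{wko}$ in this way, and Krause \cite{Krause} uses the equivalence to study exotic periodicity in greater generality. The definitions are then short, but the realization problem has been moved into the proof of the equivalence and of its compatibility with smash products.

We will see that very little of this is needed. Let $\Gamma$ be the dual of $\Aaa$, and let $B$ be a quotient Hopf algebra of $\Gamma$ which is concentrated in bidegrees of the form $(2w,w)$. The construction has three steps.
\begin{enumerate}
\item[Step 1:] Form the cobar construction $\Gamma \otimes B^{\otimes \bullet}$, a cosimplicial commutative algebra in $\Gamma$-comodules. Each term is the homology of a wedge of suspensions of $\HH$.
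\item[Step 2:] Observe that, for degree reasons, the spaces of multilinear maps between these wedges are discrete. The cobar construction is thus the homology of a cosimplicial $E_\infty$ ring.
\item[Step 3:] Take its totalization $R_B$.
\end{enumerate}
Both spectral sequences for the totalization, in homotopy and in homology, are concentrated on one line, and they give
\begin{equation*}
\piss R_B \cong \Ext_{B^\vee}(\F_2,\F_2) \qquad \text{ and } \qquad \HHco R_B \cong \Aaa \mm B^\vee.
\end{equation*}
The discreteness of Step 2 passes to the limit, which makes the $E_\infty$ structure unique. The three lines of \eqref{eq:table} are three choices of an exterior algebra $B$.

From motivic homotopy theory we only use facts that precede \cite{Ghe}: the $E_\infty$ structure on $\Ct$, which is needed to state the theorem, the vanishing of $\piss \Ct$ in negative weights, the cellularity of $\HF$, and Voevodsky's computation of $\piss \HF$ and of the dual Steenrod algebra.

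\subsection{Organization}\mbox{}

\vspace{0.2cm}

\noindent \textbf{Section \ref{sec:prereq}.} We state the results that we take from the literature, and isolate a class of $\Ct$-modules on which $E_\infty$ structures can be read off from homology.

\vspace{0.3cm}

\noindent \textbf{Section \ref{sec:RB}.} We construct $R_B$, compute its homotopy and cohomology, and prove that it is unique.

\vspace{0.3cm}

\noindent \textbf{Section \ref{sec:exotic}.} We specialize to exterior algebras to obtain $k(w_n)$, $\wBPn$ and $\wBP$, and then invert $w_n$.

\subsection{Acknowledgment}

The theorem is Gheorghe's, and so is the observation that it is governed by the Chow degree, which he uses to show that his obstruction groups vanish. Realizing injective comodules first, and reaching other comodules through resolutions, is a well-known strategy; it underlies \cite{GWX} and its isotropic analogue \cite{Tanania}. That discrete mapping spaces make $E_\infty$ structures automatic is familiar from hearts of $t$-structures, such as those of \cite{GWX} and \cite{BKWX}. We do not claim the spectra $R_B$ as new objects, since they can also be obtained from comodules by way of \cite{GWX}. The contribution of this paper is the direct proof.

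\section{The Category of $\Ct$-modules and its Discrete Objects} \label{sec:prereq}

In \ref{subsec:setting} we fix the setting and prove an estimate on weights, which will take care of convergence. In \ref{subsec:homology} we describe maps into Eilenberg--Mac Lane modules. In \ref{subsec:discrete} we explain how to lift commutative comodule algebras to $E_\infty$ rings.

\subsection{Cellular $\Ct$-modules and weights} \label{subsec:setting}

Let $\Ct$ be the cofiber of the self-map $\tau$, of bidegree $(0,-1)$, on the 2-completed motivic sphere over $\Spec \C$. It is an $E_\infty$ ring by \cite[Theorem 1.1]{GheCt}. Let $\catC$ be the $\infty$-category of cellular $\Ct$-modules, i.e., the localizing subcategory of $\Ct$-modules generated by the objects $\Sigma^{s,w} \Ct$. This is a presentably symmetric monoidal stable $\infty$-category. Its generators are compact, and the groups $\pi_{s,w} X = [\Sigma^{s,w}\Ct, X]$ detect equivalences. Unless we say otherwise, smash products, mapping spaces, limits and $E_\infty$ rings are taken in $\catC$. A bidegree $(s,w)$ has \emph{stem} $s$, \emph{weight} $w$ and \emph{Chow degree} $s-2w$.

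\begin{remark}[2-completion]
In \cite{Ghe} every object is implicitly 2-completed. The rings that we construct all have $2=0$ in $\pi_{0,0}$, so they and their smash powers are already 2-complete. Our theorems thus hold equally with that convention.
\end{remark}

We need the following two computations.

\begin{enumerate}
\item[(A)] \emph{We have $\pi_{s,w}\Ct = 0$ for $w<0$.} Indeed, $\pi_{s,w}\Ct$ is the 2-completed group $\Ext^{2w-s,2w}_{BP_\ast BP}(BP_\ast,BP_\ast)$ by \cite[Proposition 6.2.5]{Isaksen}, and the internal degree $2w$ is negative.

\item[(B)] \emph{The $\Ct$-module $\HH$ induced from $\HF$ is a commutative ring in $\catC$, with $\piss \HH = \F_2$ in bidegree $(0,0)$. Its Hopf algebra of co-operations is}
\begin{equation*}
\Gamma = \piss(\HH \wedge \HH) \cong \F_2[\xi_1,\xi_2,\ldots] \otimes E(\tau_0,\tau_1,\ldots),
\end{equation*}
\emph{where $|\xi_t| = (2^{t+1}-2,2^t-1)$, $|\tau_t| = (2^{t+1}-1,2^t-1)$ and, with $\xi_0=1$,}
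\begin{equation} \label{eq:coproduct}
\Delta \xi_t = \sum_{i=0}^t \xi_{t-i}^{2^i} \otimes \xi_i, \qquad \Delta \tau_t = \tau_t \otimes 1 + \sum_{i=0}^t \xi_{t-i}^{2^i} \otimes \tau_i.
\end{equation}
Cellularity of $\HF$ is proved in \cite{HKO}, \cite{Hoyois}. The rest is the reduction mod $\tau$ of Voevodsky's computations \cite{VoeZ2}, \cite{Voered}, \cite{VoeEM}; see \cite[Section 5]{GheCt}.
\end{enumerate}

Say that $X \in \catC$ \emph{has weight $\geq m$} if $\pi_{\ast,w}X=0$ for all $w<m$. Such objects are closed under limits and extensions, and also under colimits since the generators are compact.

\begin{lemma} \label{lem:weight}
If $X$ has weight $\geq m$, then so does $\HH \wedge X$.
\end{lemma}

\begin{proof}
Let $\mathcal{L} \subset \catC$ be the localizing subcategory generated by the $\Sigma^{s,w}\Ct$ with $w \geq 0$. Attaching such cells gives an object $H' \in \mathcal{L}$ and a map $H' \to \HH$ which is an isomorphism on $\pi_{\ast,w}$ for all $w \geq 0$. In negative weights the homotopy of $H'$ vanishes by (A), and that of $\HH$ vanishes by (B). Hence $\HH \in \mathcal{L}$. Finally, the objects $Z$ for which $Z \wedge X$ has weight $\geq m$ form a localizing subcategory, which contains the generators of $\mathcal{L}$.
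\end{proof}

\subsection{$\HH$-homology and Eilenberg--Mac Lane modules} \label{subsec:homology}

\begin{nota}
We write $\HHho X = \piss(\HH \wedge X)$ and $\HH^{s,w}X = [X,\Sigma^{s,w}\HH]$, and we let $\Aaa = \HHco \HH$. For a bigraded $\F_2$-vector space $V$, let $\HH V$ be the wedge of suspensions of $\HH$ indexed by a basis of $V$, so that $\piss \HH V = V$. The symbols $\Hom$ and $\Hom_\Gamma$ stand for linear maps and left $\Gamma$-comodule maps that preserve the bidegree.
\end{nota}

The product on $\HH$ gives natural maps
\begin{equation} \label{eq:Kunneth}
\HHho X \otimes \HHho Y \lto \HHho(X \wedge Y) \qquad \text{ and } \qquad [X,\HH V] \lto \Hom(\HHho X, V).
\end{equation}
Both are isomorphisms. Indeed, since $\F_2$ is a field, they are maps of homology and cohomology theories in $X$ respectively, and they are isomorphisms when $X$ is a generator.

As usual, the first isomorphism makes $\HHho$ a symmetric monoidal functor from $\catC$ to the ordinary category of bigraded left $\Gamma$-comodules. No signs appear, because we work over $\F_2$. The second shows that $\Aaa$ is the dual of $\Gamma$, and that the $\Aaa$-module $\HHco X$ is the dual of the comodule $\HHho X$. Since $\HHho(\HH V)$ is the cofree comodule $\Gamma \otimes V$, it also shows that taking homology is a bijection
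\begin{equation} \label{eq:cofree}
[X,\HH V] \stackrel{\cong}{\lto} \Hom_\Gamma(\HHho X, \Gamma \otimes V).
\end{equation}
In particular, the Hurewicz map identifies $\piss \HH V$ with the primitives $1 \otimes V$.

\subsection{Chow discrete modules} \label{subsec:discrete}

\begin{defn}
An object $Y \in \catC$ is \emph{Chow connective} if $\HHho Y$ vanishes in negative Chow degrees. An object $X$ is \emph{Chow discrete} if it is Chow connective and if, for every Chow connective $Y$, the map
\begin{equation*}
\HHho \colon \Map(Y,X) \lto \Hom_\Gamma(\HHho Y, \HHho X)
\end{equation*}
is an equivalence, the target being a discrete space.
\end{defn}

The unit $\Ct$ is Chow connective, and by \eqref{eq:Kunneth} so is any finite smash product of Chow connective objects.

\begin{lemma} \label{lem:EM}
If $V$ is concentrated in Chow degree $0$, then $\HH V$ is Chow discrete.
\end{lemma}

\begin{proof}
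The $\xi_t$ have Chow degree 0 and the $\tau_t$ have Chow degree 1, so $\HH V$ is Chow connective. If $Y$ is Chow connective and $i>0$, then
\begin{equation*}
\pi_i \Map(Y,\HH V) \cong \Hom(\Sigma^{i,0}\HHho Y, V) = 0,
\end{equation*}
because $\Sigma^{i,0}\HHho Y$ lies in positive Chow degrees. The set of components is given by \eqref{eq:cofree}.
\end{proof}

Let $\catD \subset \catC$ be the full subcategory of Chow discrete objects, and let $\catD'$ be the full subcategory of those comodules that are isomorphic to the homology of an object of $\catD$. Write $\CAlg(\catD)$ for the $\infty$-category of $E_\infty$ rings whose underlying object is in $\catD$, and $\CAlg(\catD')$ for the category of commutative comodule algebras whose underlying comodule is in $\catD'$.

\begin{prop} \label{prop:lift}
Homology induces equivalences
\begin{equation*}
\catD \simeq \catD' \qquad \text{ and } \qquad \CAlg(\catD) \simeq \CAlg(\catD'),
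\end{equation*}
compatible with the forgetful functors. In particular, the space of $E_\infty$ ring structures on a Chow discrete object $X$ is equivalent to the set of commutative comodule algebra structures on $\HHho X$.
\end{prop}

\begin{proof}
A full subcategory of a symmetric monoidal $\infty$-category spans a full suboperad, whether or not it is closed under the tensor product \cite[Section 2.2.1]{HA}. Homology thus restricts to a map of $\infty$-operads $\catD^\otimes \to (\catD')^\otimes$, which is essentially surjective by definition. On spaces of $m$-ary operations, for $m \geq 0$, it is the map
\begin{equation*}
\Map(X_1 \wedge \cdots \wedge X_m, X) \lto \Hom_\Gamma(\HHho X_1 \otimes \cdots \otimes \HHho X_m, \HHho X).
\end{equation*}
This is an equivalence, since $X_1 \wedge \cdots \wedge X_m$ is Chow connective and $X$ is Chow discrete. The two $\infty$-operads are therefore equivalent, and so are their categories of commutative algebras. The last statement follows by taking fibers of the forgetful functors.
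\end{proof}

\section{The Motivic Spectra $R_B$} \label{sec:RB}

Throughout this section, $q \colon \Gamma \to B$ is a surjection of bigraded Hopf algebras, and $B$ is concentrated in Chow degree $0$. We denote by $B^\vee \subset \Aaa$ the dual Hopf subalgebra, and by $I \subset B$ the augmentation ideal. Note that $I$ lies in weights $\geq 1$. In \ref{subsec:RB} we construct the $E_\infty$ ring $R_B$ and compute its invariants, and in \ref{subsec:unique} we prove uniqueness.

\subsection{The construction of $R_B$} \label{subsec:RB}

\begin{cons}[The ring $R_B$] \label{cons:RB}
Let $C^\bullet$ be the cobar construction of the right $B$-comodule $\Gamma$, so that
\begin{equation*}
C^s = \Gamma \otimes B^{\otimes s}.
\end{equation*}
On $C^s$, the coface $d^0$ applies $(1 \otimes q)\Delta$ to the factor $\Gamma$, the coface $d^i$ for $1 \leq i \leq s$ applies the coproduct to the $i^{\text{th}}$ factor $B$, and $d^{s+1}$ inserts $1$ at the end. Each codegeneracy applies the counit to one factor $B$. All of these are algebra maps. Let $\Gamma$ coact on $C^s$ on the left through the first factor only. By coassociativity, $C^\bullet$ is then a cosimplicial commutative algebra in $\Gamma$-comodules.

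The comodule $C^s$ is the homology of $\HH(B^{\otimes s})$, which is Chow discrete by Lemma \ref{lem:EM}. Hence $C^\bullet$ is a cosimplicial object of $\CAlg(\catD')$. By Proposition \ref{prop:lift} there is a cosimplicial $E_\infty$ ring $X^\bullet$ with
\begin{equation*}
X^s \simeq \HH(B^{\otimes s}) \qquad \text{ and } \qquad \HHho X^\bullet \cong C^\bullet,
\end{equation*}
the latter as cosimplicial comodule algebras. We define the $E_\infty$ ring
\begin{equation*}
R_B = \Tot X^\bullet.
\end{equation*}
Its underlying object is the totalization in $\catC$. We denote by $u \colon R_B \to X^0 = \HH$ the projection. \qed
\end{cons}

\begin{prop} \label{prop:homotopy}
There is an isomorphism of rings $\piss R_B \cong \Ext_{B^\vee}(\F_2,\F_2)$, under which a class of cohomological degree $s$ and internal bidegree $(2w,w)$ lies in $\pi_{2w-s,w}R_B$.
\end{prop}

\begin{proof}
The Hurewicz map identifies the cosimplicial ring $\piss X^\bullet$ with the primitives $1 \otimes B^{\otimes \bullet} \subset C^\bullet$. This is the cobar construction computing $\Ext_{B^\vee}(\F_2,\F_2)$. It is concentrated in Chow degree 0, so for each $w$ the spectra of maps from $\Sigma^{2w,w}\Ct$ to the $X^s$ have homotopy in degree 0 only. The Bousfield--Kan spectral sequence for their totalization thus lies on a single line, and identifies $\pi_{2w-s,w}R_B$ with the weight $w$ part of $H^s(B^{\otimes \bullet})$.

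A pairing of cosimplicial objects induces a pairing of Bousfield--Kan spectral sequences, which is the Alexander--Whitney cup product on $E_2$ and is compatible with the pairing of totalizations \cite{BK}. On $B^{\otimes \bullet}$ the cup product is concatenation, which induces the usual product on $\Ext$. Each homotopy group of $R_B$ has a single filtration quotient, so this determines the ring structure.
\end{proof}

\begin{prop} \label{prop:homology}
The map $u$ identifies $\HHho R_B$ with the equalizer of $d^0, d^1 \colon C^0 \to C^1$. Dually, it induces an isomorphism of $\Aaa$-modules $\Aaa \mm B^\vee \cong \HHco R_B$.
\end{prop}

\begin{proof}
We first check that smashing with $\HH$ preserves the totalization. The fiber of $\Tot_s X^\bullet \to \Tot_{s-1} X^\bullet$ is $\Sigma^{-s,0}N^s$, where $N^s$ is the retract of $X^s$ whose homotopy is the group $I^{\otimes s}$ of normalized cochains. This fiber has weight $\geq s$. The fiber of $R_B \to \Tot_s X^\bullet$ is a limit of iterated extensions of the later layers, so it has weight $\geq s+1$. By Lemma \ref{lem:weight}, and since the exact functor $\HH \wedge -$ commutes with $\Tot_s$, the map
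\begin{equation*}
\HH \wedge R_B \lto \HH \wedge \Tot_s X^\bullet \simeq \Tot_s(\HH \wedge X^\bullet)
\end{equation*}
is an isomorphism on $\pi_{\ast,w}$ for $w \leq s$. We obtain a spectral sequence
\begin{equation*}
E_2^s = H^s(C^\bullet) = \Cotor^s_B(\Gamma,\F_2) \Longrightarrow \HHho R_B,
\end{equation*}
which converges because the tower is eventually constant in each weight.

When graded by the stem, $q$ is a surjection of connected Hopf algebras over a field. By Milnor--Moore \cite[Theorem 4.7]{MM}, it follows that $\Gamma$ is cofree as a right $B$-comodule. Hence $E_2^s=0$ for $s>0$, and the edge map $u_\ast$ gives an exact sequence
\begin{equation*}
0 \lto \HHho R_B \stackrel{u_\ast}{\lto} \Gamma \xrightarrow{\ d^0-d^1\ } \Gamma \otimes B.
\end{equation*}
The dual of $d^0-d^1$ is the map $\Aaa \otimes B^\vee \to \Aaa$ sending $a \otimes b$ to $ab - \epsilon(b)a$, where $\epsilon$ is the counit. Its cokernel is $\Aaa \mm B^\vee$.
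\end{proof}

\subsection{Uniqueness of the $E_\infty$ ring structure} \label{subsec:unique}

\begin{lemma} \label{lem:RBdiscrete}
The $\Ct$-module $R_B$ is Chow discrete.
\end{lemma}

\begin{proof}
It is Chow connective, as its homology embeds in $\Gamma$. For Chow connective $Y$, Lemma \ref{lem:EM} gives
\begin{equation*}
\Map(Y,R_B) \simeq \Tot \Map(Y,X^\bullet) \simeq \Tot \Hom_\Gamma(\HHho Y, C^\bullet).
\end{equation*}
The totalization of a cosimplicial set is the equalizer of its first two cofaces. By Proposition \ref{prop:homology}, this equalizer is $\Hom_\Gamma(\HHho Y,\HHho R_B)$.
\end{proof}

Recall that $Y$ is \emph{$\HH$-local} if $[Z,Y]=0$ whenever $\HH \wedge Z \simeq 0$. Modules over $\HH$ are local, and local objects are closed under limits and extensions. In particular, $R_B$ is local.

\begin{thm} \label{thm:RB}
The space of $E_\infty$ ring structures on $R_B \in \catC$ is contractible. Moreover, every $\HH$-local object $Y \in \catC$ whose cohomology is isomorphic to $\Aaa \mm B^\vee$ as an $\Aaa$-module is equivalent to $R_B$.
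\end{thm}

\begin{proof}
Write $M = \HHho R_B \subset \Gamma$. For every $m \geq 0$ we have
\begin{equation*}
\Hom_\Gamma(M^{\otimes m},M) \subset \Hom_\Gamma(M^{\otimes m},\Gamma) \cong \Hom(M^{\otimes m},\F_2) \cong \F_2,
\end{equation*}
since $M^{\otimes m}$ is one-dimensional in bidegree $(0,0)$. The unit and the product of an algebra structure on $M$ are non-zero, so $M$ has at most one comodule algebra structure. It has one by Construction \ref{cons:RB}. The first claim now follows from Lemma \ref{lem:RBdiscrete} and Proposition \ref{prop:lift}.

For the second claim, $\HHco Y$ is finite in each bidegree, so dualizing gives a comodule isomorphism $\HHho Y \cong M$. In particular $Y$ is Chow connective, and by Lemma \ref{lem:RBdiscrete} this isomorphism is induced by a map $Y \to R_B$. A homology isomorphism between $\HH$-local objects is an equivalence.
\end{proof}

\section{The Motivic Spectra $k(w_n)$, $\wBP$ and $K(w_n)$} \label{sec:exotic}

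It remains to choose $B$, which we do in \ref{subsec:connective}, and to invert $w_n$, which we do in \ref{subsec:fields}.

\subsection{The connective spectra} \label{subsec:connective}

\begin{nota}
Let $P_t \in \Aaa$ be the dual of $\xi_t$ with respect to the monomial basis of $\Gamma$. For a subset $S \subset \N$, let
\begin{equation*}
B_S = E(\xi_{n+1} \mid n \in S)
\end{equation*}
be the exterior Hopf algebra on primitive generators of bidegrees $|\xi_{n+1}|$. It is concentrated in Chow degree 0. Let $q \colon \Gamma \to B_S$ be the algebra map which sends $\xi_{n+1}$ to $\xi_{n+1}$ for $n \in S$, and all other generators to zero.
\end{nota}

\begin{lemma} \label{lem:BS}
The map $q$ is a surjection of Hopf algebras, and $B_S^\vee \subset \Aaa$ is the exterior algebra $E(P_{n+1} \mid n \in S)$.
\end{lemma}

\begin{proof}
In \eqref{eq:coproduct}, every term of $\Delta\tau_t$ contains some $\tau_i$, and every term of $\Delta\xi_t$ other than $\xi_t \otimes 1$ and $1 \otimes \xi_t$ contains the square of some $\xi_j$ with $j \geq 1$. These terms are killed by $q \otimes q$, so $q$ commutes with the coproduct. The Hopf algebra $B_S$ is the tensor product of the $E(\xi_{n+1})$, and the dual of $E(\xi_{n+1})$ is $E(P_{n+1})$.
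\end{proof}

\begin{defn}
Define $k(w_n)$, $\wBPn$ and $\wBP$ to be $R_{B_S}$ for $S = \{n\}$, $S = \{0,\ldots,n\}$ and $S = \N$ respectively.
\end{defn}

\begin{thm} \label{thm:main}
For every $S \subset \N$, the $\Ct$-module $R = R_{B_S}$ has a contractible space of $E_\infty$ ring structures, and satisfies
\begin{itemize}
\item $\HHco R \cong \Aaa \mm E(P_{n+1} \mid n \in S)$ as an $\Aaa$-module,
\item $\piss R \cong \F_2[w_n \mid n \in S]$ as a ring, where $|w_n| = (2^{n+2}-3,2^{n+1}-1)$.
\end{itemize}
In particular, $k(w_n)$, $\wBPn$ and $\wBP$ are $E_\infty$ rings in an essentially unique way, with the cohomology and homotopy listed in \eqref{eq:table}.
\end{thm}

\begin{proof}
By Lemma \ref{lem:BS}, we can apply Theorem \ref{thm:RB} and Propositions \ref{prop:homotopy} and \ref{prop:homology} to $B_S$. The $\Ext$ algebra of an exterior algebra is polynomial, here on the classes $w_n$ of the 1-cocycles $[\xi_{n+1}]$ for $n \in S$. These lie in bidegree $|\xi_{n+1}|-(1,0)$.
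\end{proof}

\begin{remark}[Comparison with Gheorghe's spectra]
In \cite{Ghe}, the spectrum $k(w_n)$ is the limit of a tower whose layers are suspensions of $\HH$. The spectra $\wBPn$ and $\wBP$ are limits of towers whose layers are wedges of suspensions of $k(w_0)$. These wedges have finitely many summands below any given weight, so they are also products. All three spectra are therefore $\HH$-local. As they have the cohomology listed in \eqref{eq:table}, Theorem \ref{thm:RB} shows that they are equivalent to ours.

For $k(w_n)$ one can also see the agreement directly. Here $I^{\otimes s}$ is one-dimensional, so the layers of the $\Tot$ tower are the $\Sigma^{s|w_n|}\HH$. The differential of the normalized complex of $C^\bullet$ is $(1 \otimes P_{n+1})\Delta$ on the factor $\Gamma$, so consecutive layers are attached by $P_{n+1}$. This is the Postnikov tower by which $k(w_n)$ is defined in \cite{Ghe}.
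\end{remark}

\subsection{The motivic fields} \label{subsec:fields}

Fix $n \in \N$, and abbreviate $k = k(w_n)$ and $r = |\xi_{n+1}| = |w_n| + (1,0)$. We first recover the cofiber sequence of \cite{Ghe}, which expresses that $w_n$ is detected by $P_{n+1}$.

\begin{prop}
There is a cofiber sequence
\begin{equation*}
\Sigma^{|w_n|} k \stackrel{w_n}{\lto} k \stackrel{u}{\lto} \HH \stackrel{\beta}{\lto} \Sigma^{r} k,
\end{equation*}
in which $u \beta = P_{n+1}$.
\end{prop}

\begin{proof}
The composite $u w_n$ is null, since $\HHco k$ vanishes in negative weights. Thus $u$ extends over the cofiber of $w_n$. The homotopy of this cofiber is $\F_2$, generated by the unit, so the extension is an equivalence. Since $u^\ast$ is surjective in cohomology, $\beta^\ast$ is injective with image $\ker u^\ast = \Aaa P_{n+1}$. Hence $u\beta$ is the only non-zero element of $\Aaa P_{n+1}$ in bidegree $r$.
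\end{proof}

\begin{cor} \label{cor:Kwn}
There is an $E_\infty$ algebra $K(w_n)$ over $k(w_n)$ with $\piss K(w_n) \cong \F_2[w_n^{\pm 1}]$. It is a field: every $K(w_n)$-module in $\catC$ is a wedge of suspensions of $K(w_n)$.
\end{cor}

\begin{proof}
In the category of $k$-modules, let
\begin{equation*}
K = \colim \left( k \stackrel{w_n}{\lto} \Sigma^{-|w_n|}k \stackrel{w_n}{\lto} \Sigma^{-2|w_n|}k \lto \cdots \right),
\end{equation*}
and let $e \colon k \to K$ be the canonical map. By compactness of the generators, $\piss K$ is the $\F_2[w_n]$-module $\F_2[w_n^{\pm 1}]$. Multiplication by $w_n$ is thus an equivalence on $K$. Applying $- \wedge_k K$ to the sequence above therefore gives a sequence of equivalences, so $e \wedge_k K \colon K \to K \wedge_k K$ is an equivalence. This says that $e$ is an idempotent object of the symmetric monoidal $\infty$-category of $k$-modules. By \cite[Proposition 4.8.2.9]{HA}, an idempotent object is the unit map of an essentially unique commutative algebra. We let $K(w_n)$ be this $E_\infty$ $k$-algebra.

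Its homotopy ring is an $\F_2[w_n]$-algebra whose underlying module is $\F_2[w_n^{\pm 1}]$, so it is the graded field $\F_2[w_n^{\pm 1}]$. Given a $K(w_n)$-module, a homogeneous basis of its homotopy defines a map to it from a wedge of suspensions of $K(w_n)$, and this map is an equivalence.
\end{proof}

\end{document}
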